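# Permanent imperfect traveling chimera states with extensive chaos under one-way local synaptic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bera, Ghosh and Banerjee found numerically that a ring of Hindmarsh–Rose neurons with local synaptic gradient coupling supports a traveling chimera whose incoherent domain changes width as it moves. We prove that the same equations have such states, that they last forever, and that one-way coupling is enough to produce them. For every large number $N$ of neurons, and an open set of parameters with weak, steep synapses and slow adaptation, the ring has exponentially many coexisting attracting sets of traveling chimeras. The width of the incoherent domain follows an explicit law and can change by a factor of two in each revolution. Each attracting set has topological entropy per revolution at least proportional to $N$. The proof uses no numerical computation.

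## I. INTRODUCTION

A chimera is a state in which identical oscillators split into a coherent and an incoherent domain [1,2]. Simulation cannot decide whether such a state is permanent, and the classical chimeras of finite rings behave as long chaotic transients [3]. Persistent states have been established as weak chimeras of phase oscillators, including chaotic ones [4], and as cluster states of chaotic units [5]. Traveling chimeras were found under nonlocal coupling [6], and their theory has been developed in the continuum limit [7].

Chimeras also occur under local coupling [8], in particular among bursting Hindmarsh–Rose (HR) neurons [9]. Bera, Ghosh and Banerjee [10] gave the two synapses of each neuron unequal strengths. They saw traveling chimeras even with one synapse removed. With two unequal excitatory synapses they saw an *imperfect traveling chimera*, identified by the changing width of its incoherent domain. Later work treated higher-dimensional lattices [11], mixed electrical and chemical coupling [12], and automatic detection [13]. In these studies the evidence for the neuronal chimeras is numerical. We know of no proof that the ring of Ref. [10] has a traveling chimera.

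In this paper we prove that it has permanent imperfect traveling chimeras, already for one-way coupling. We also show that exponentially many of them coexist and that their chaos is extensive. Our parameter values differ from those simulated in Ref. [10].

The proof uses the slow–fast description of bursting [14], fast threshold modulation [15], and timing corrections of the kind known for weakly coupled relaxation oscillators [16]. The new ingredient is a wave built from two kinds of bond. One kind holds a fixed lag and stabilizes the wave. The other has a very small lag that evolves by a chaotic tent map.

## II. COUPLING SCHEME

The network of Ref. [10], with indices modulo $N$, is

$$
\begin{aligned}
\dot x_i&=ax_i^2-x_i^3-y_i-z_i+g_i\,(V_s-x_i),\\
\dot y_i&=(a+\alpha)x_i^2-y_i,\qquad \dot z_i=\mu(bx_i+c-z_i),\\
g_i&=(\epsilon+r)\Gamma(x_{i+1})+(\epsilon-r)\Gamma(x_{i-1}).
\end{aligned}\tag{1}
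$$

Here $\Gamma(x)=S(\lambda(x-\Theta_s))$ and $S(s)=1/(1+\exp(-s))$. As in Ref. [10], we distinguish asymmetric excitation (CASE-I, $\epsilon>r$), one-way excitation (CASE-II, $\epsilon=r$), and excitation with inhibition (CASE-III, $\epsilon<r$). Throughout,

$$a=2,\quad \alpha=\tfrac32,\quad b=22,\quad c=21,\quad V_s=2. \tag{2}$$

In slow time $\tau=\mu t$ we have $dz/d\tau=R:=22x+21-z$.

The *frozen system* is the $(x,y)$ system with $z$ and $g$ held constant. For $g=0$ it reads

$$\ddot x+f(x)\dot x+G(x)+z=0,\qquad f=(3x-1)(x-1),\quad G=x^3+\tfrac32x^2. \tag{3}$$

For $-\frac12\le z\le0$ its equilibria are $x_-\le x_m\le e$. They merge in saddle-nodes at $(x,z)=(-1,-\frac12)$ and $(0,0)$. The point $x_-$ is a hyperbolic sink for $z>-\frac12$, and so is $e$ for $z_H<z<0$, where $z_H=-11/54$.

**Lemma 1.** *A nondegenerate supercritical Hopf bifurcation occurs at $z_H$. Its cycle continues over $-\frac12\le z<z_H$ as an analytic family of hyperbolic attracting cycles in $-\frac12<x<\frac43$, with nonconstant frequency $\omega(z)$. At $z=-\frac12$, the orbit leaving the saddle-node stays in $-1<x<\frac43$ and tends to the cycle. At $z=0$, the orbit leaving the saddle-node tends to $x_-=-\frac32$.*

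The lemma, proved in Sec. III A, defines a *reference burst* with phase $\theta$ modulo a period $T$. Let $C(\theta)$ be the attractor of (3) occupied at phase $\theta$. Let $Z(\theta)$ solve $dZ/d\theta=R$, with $x$ averaged over $C(\theta)$. There are three stages.

- *Silence*, $0<\theta<T_1$. Here $Z$ falls from $0$ to $-\frac12$, and $X(\theta):=x_-$ rises from $-\frac32$ to $-1$.
- *Spiking*, $T_1<\theta<T_1+T_2$. Here $C$ is the cycle, and $Z$ rises to $z_H$.
- *Plateau*, $T_1+T_2<\theta<T$. Here $x=e$, and $Z$ rises to $0$.

In silence $-12\le R\le-\frac12$, and otherwise $R>10$. Hence $T_2<\frac{8}{270}<\frac1{24}\le T_1$, so the spiking fraction $p=T_2/T$ lies in $(0,\frac12)$.

The *spike phase* $\phi$ of a spiking neuron is its asymptotic phase relative to the cycle of (3) at its current $z$, with $\phi=0$ at the maximum of $x$.

## III. RESULTS

Choose a set $\mathcal K$ of $K$ pairwise nonadjacent neurons, called *companions*. Call the other $M=N-K$ neurons *pacers*, and label them $m=0,\dots,M-1$ in ring order. A companion $i$ forms a group with the pacer $i+1$, and each remaining pacer is a group by itself. Write $m(i)$ for the group of neuron $i$, and $n_m\in\{1,2\}$ for the size of group $m$.

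**Theorem.** *There are constants $M_0$ and $\kappa>0$ with the following property. Let $M\ge M_0$, $0\le K\le M$, $N=M+K$ and $\delta>0$. There is an open set of parameters $(\mu,\lambda,\Theta_s,\epsilon,r)$, meeting all three CASES, for which every choice of $\mathcal K$ gives a nonempty open forward-invariant set $\mathcal U_{\mathcal K}\subset\mathbb R^{3N}$. This set contains a compact attracting set $\mathcal A_{\mathcal K}$ that attracts it. Different choices of $\mathcal K$ give disjoint sets.*

*Every solution in $\mathcal U_{\mathcal K}$ has a piecewise linear clock $\vartheta(\tau)$ with $|d\vartheta/d\tau-1|<\delta$. With $\theta_i=\vartheta-m(i)T/M$ modulo $T$, the following hold for all $\tau\ge0$.*

*(i) Traveling domains. We have $|z_i-Z(\theta_i)|<\delta$. The point $(x_i,y_i)$ is within $\delta$ of $C(\theta_i)$, unless $\theta_i$ is within $\delta$ of a jump phase $0$ or $T_1$.*

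*(ii) Incoherence. Let $i\ne l$ be at distance at most $\kappa N$. Let $J$ be an arc of clock values, of length at least $\delta$, on which $\theta_i,\theta_l\in[T_1+\delta,T_1+T_2-\delta]$. Then*

$$\big|\big\langle \exp[\mathrm i n(\phi_i-\phi_l)]\big\rangle\big|<\delta\qquad(1\le n\le1/\delta),$$

*where the time average is over any $\lceil 3/\delta\rceil$ consecutive passages of the clock through $J$.*

*(iii) Chaos. The suitably normalized lag $u$ between each companion and its pacer evolves from one revolution to the next by*

$$\Lambda(u)=\max(u,-\tfrac74u)-1,$$

*with error less than $\delta$. The topological entropy of $\mathcal A_{\mathcal K}$ is at least $\frac K2\log2$ per revolution.*

We first explain why these solutions are imperfect traveling chimeras. The function $X$ is Hölder continuous with exponent $\frac12$. By (i), silent neurons away from the jumps therefore satisfy

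$$|x_i-x_l|\le \text{const}\,(|i-l|/N)^{1/2}+2\delta,$$

and likewise for $y$. The silent domain is thus coherent, and the same holds for the plateau.

For a window of $w\le\kappa N$ spiking neurons, expanding the square and using (ii) gives

$$\Big|\Big\langle\Big|\frac1w\sum_i \exp(\mathrm i\phi_i)\Big|^2\Big\rangle-\frac1w\Big|<\delta .$$

Up to $\delta$, the local order parameter there has the mean square of independent uniform phases.

The incoherent domain consists of $pM+O(1)$ consecutive groups, so its width is

$$\sum_m n_m\,\mathbf 1\big[\vartheta-mT/M\in(T_1,T_1+T_2)\ \mathrm{mod}\ T\big]. \tag{4}$$

Take $K=\lfloor N/3\rfloor$ and give the companions to consecutive pacers. Since $p<\frac12$, the width varies between $pM+O(1)$ and $2pM+O(1)$ in every revolution. Other arrangements give other width profiles. For this $K$ there are $\frac NM\binom MK=2^{2N/3-o(N)}$ arrangements, and their attracting sets all coexist.

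### A. Isolated neuron: Plateau bursting

*Proof of Lemma 1.* Put $H=G+z=G-G(e)$.

*Hopf point.* With $\xi=x-e$, write $f=f_0+f_1\xi+3\xi^2$ and $H=H_1\xi+H_2\xi^2+\xi^3$. A small cycle with first Fourier coefficient $\rho$ has, to leading order, mean $-2H_2\rho^2/H_1$ and second coefficient $(H_2+\mathrm i\omega f_1)\rho^2/(3H_1)$. The bifurcation equations are therefore

$$f_0+\Big(3-\frac{f_1H_2}{H_1}\Big)\rho^2=O(\rho^4),\qquad
\omega^2=H_1+\Big(3-\frac{10H_2^2}{3H_1}-\frac{f_1^2}{3}\Big)\rho^2+O(\rho^4).$$

At $e=\frac13$ we have $f_1=-2$, $H_1=\frac43$ and $H_2=\frac52$, so the brackets equal $\frac{27}4$ and $-\frac{335}{24}$. The bifurcation is nondegenerate and supercritical. To first order, $\rho^2=\frac8{27}(e-\frac13)$ and $\omega^2=\frac43+\frac{70}{81}(e-\frac13)$. Thus $\omega$ is not constant.

*Confinement.* For $\frac13<e\le\frac12$ the point $e$ is an unstable focus. Let $E=(\dot x^2+2\int_e^xH)^{1/2}$ and $F=x(x-1)^2$, so that $F'=f$. Then

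$$\dot E\le\max(-f,0)\,|\dot x|,\qquad \tfrac{d}{dt}(\dot x+F)=-H.$$

Follow the orbit that leaves $x_m$ to the right, with initial value $E_0$. On the way out, $E$ gains at most $F(\frac13)-F(1)=\frac4{27}$. On the way back to $x=e$, it gains at most $F(e)$. At that return, $\dot x+F\ge-E_0-\frac4{27}$. Since $H<0$ on $(x_m,e)$, we have $F(x)\ge-E_0-\frac4{27}$ for as long as the orbit continues leftward. There are two cases.

- If $G(e)\ge\frac14$, then $x_m\le-\frac12$ and $E_0^2\le\frac{27}{32}$. Hence $E_0+\frac4{27}<1.07<-F(-\frac12)$.
- If $G(e)<\frac14$, then $-\frac12<x_m<-\frac37$ and $e<\frac25$, so $E_0^2<\frac9{20}$. Hence $E_0+\frac4{27}<0.82<-F(x_m)$.

The orbit therefore turns before reaching $\max(x_m,-\frac12)$ and spirals inward. It stays below $\frac43$, because $\int_1^{4/3}H\ge\frac23>1.07^2/2$. By the Poincaré–Bendixson theorem it tends to a periodic orbit.

*Uniqueness and hyperbolicity.* We check Zhang's condition [17] that $\psi=f/H$ increases on $(x_m,e)$ and on $(e,\frac43)$. The numerator of $\psi'$ is

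$$f'H-fH'=-3x^4+8x^3+3x^2-3x+(4-6x)G(e).$$

It is positive on $(x_m,0]$, where $f'H>0$ and $fH'\le0$. It is also affine in $G(e)\in(\frac{11}{54},\frac12]$. On $[0,\frac43]$, its value for $G(e)=\frac{11}{54}$ is $(x-\frac13)^2(\frac{22}3+6x-3x^2)\ge0$. Its value for $G(e)=\frac12$ is at least $(2x-1)^2(x+\frac74)+\frac14>0$. So the condition holds.

Write a periodic orbit in this strip as two graphs $\dot x=\pm q_\pm(x)$. Then $q_\pm'=\mp f-H/q_\pm$. The sum $\ell=q_++q_-$ satisfies $\ell'=-H\ell/(q_+q_-)$, so it is a coordinate on each side of $e$, with range $(0,\ell_0)$. For $Y=\log(q_+/q_-)$ we find

$$\frac{dY}{d\ell}=\psi-\frac{2\sinh Y}{\ell}.$$

Use subscripts $1$ and $2$ for the left and right sides. The difference $\Delta=Y_2-Y_1$ vanishes at $\ell=0$ and at $\ell_0$. It solves $\Delta'=\psi_2-\psi_1-k(\ell)\Delta$ with $k>0$, and $\psi_2-\psi_1$ strictly decreases in $\ell$.

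Suppose $\Delta\le0$ at an interior point. If $\psi_2\ge\psi_1$ there, backward integration contradicts $\Delta(0)=0$. Otherwise forward integration contradicts $\Delta(\ell_0)=0$. Hence $\Delta>0$, and

$$\oint f\,dt=\int_0^{\ell_0}(\psi_2-\psi_1)\,d\ell=2\int_0^{\ell_0}\frac{\sinh Y_2-\sinh Y_1}{\ell}\,d\ell>0.$$

Every cycle in the strip is thus hyperbolic and attracting. Two such cycles would have a nonattracting one between them, so the cycle is unique. It is analytic in $z$ by the implicit function theorem.

Finally, at $z=0$ the orbit leaving $x=0$ enters $x<0$, where $f>0$. It loses energy, cannot return to $x=0$, and tends to $-\frac32$. ∎

### B. Driven neuron: Tracking of the burst

From now on $M$ is fixed, $\gamma=2\epsilon=\lambda^{-2}$, and $\lambda\to\infty$. A quantity is *negligible* if it is $O(\gamma^n)$ for every $n$. We take $\mu\le\mu_0(\lambda)$ so small that the errors below which vanish with $\mu$ at fixed $\lambda$ are negligible. Times are slow times unless stated otherwise.

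We record three events in each burst:

- the *marker* $P$, when $z$ crosses $-\frac1{10}$ upward, at the plateau phase $\theta_*$;
- the *down jump* $D$, when $x$ next reaches $-0.1$;
- the *up jump* $U$, when the silent neuron next reaches $x=-0.99$.

**Lemma 2.** *Let $g(t)$ be any continuous input with $|g|\le2\gamma$. A neuron that starts near the reference burst, away from the three stage boundaries, bursts forever. After a negligible transient, it follows the reference burst with error $o(1)$ over bounded time intervals, except for times $o(1)$ around the jumps. Uniformly in $g$,*

$$D-P=T-\theta_*+O(\gamma),\quad U-D=T_1+O(\gamma),\quad x(\tau)=X(\tau-D)+O(\gamma), \tag{5}$$

*the last for $\tau-D$ in compact subsets of $(0,T_1)$. The jumps take negligible time, and $x\ge-1-o(1)$ from any time $U-o(1)$ until the next down jump.*

*Proof. Step 1: away from the folds.* Suppose $|g-g_0|\le\nu$ for a constant $g_0=O(\gamma)$. Over a bounded fast time, the neuron is an $O(\nu+\mu)$ perturbation of the frozen system with input $g_0$. A hyperbolic sink or cycle contracts the distance to itself by a fixed factor in such a time.

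After a negligible time, the neuron therefore stays within $O(\nu)$ of that attractor. Summing the increments of $z$ over successive turns shows that travel times agree with those of the averaged equation, with relative error $O(\nu)$. Both statements hold up to negligible terms.

Near the Hopf point, use a suitable radial coordinate $\rho$. By nondegeneracy, the displacement of the frozen return map is $\rho(\varsigma-\rho^2)$ times a positive smooth factor, with $\varsigma$ smooth in $(z,g_0)$. At distance $s$ outside the attractor, the displacement toward it is at least a constant times $s^3$. The same holds inside it for $s\le\sqrt\varsigma/2$.

In one turn the perturbation is $O(\nu+\mu)$, and the attractor moves by $O(\sqrt\mu)$. The neuron therefore cannot leave a tube of radius $O((\nu+\sqrt\mu)^{1/3})$ about the attractor. No inner boundary is needed once the cycle is itself this small. So the preceding conclusions hold through the Hopf point, with $\nu^{1/3}$ in place of $\nu$.

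*Step 2: the silent stage and the folds.* Put $\tilde y=x/2-y$. Then

$$\partial\dot x/\partial\tilde y=1,\qquad \partial\dot{\tilde y}/\partial x=\tfrac14-5x-\tfrac32x^2-\tfrac g2>0\quad(-3\le x\le\tfrac1{25}).$$

The fast system is cooperative in this strip, so Kamke's comparison principle applies [18]. Both components of $\mathbf B(\xi)=(\xi,\frac12\xi-\frac72\xi^2)$ increase with $\xi$ there. The vector field at $\mathbf B(\xi)$ equals

$$-\Phi(\xi)\,(1,\tfrac12),\qquad \Phi(\xi)=G(\xi)+z-g(2-\xi).$$

Hence an upper bound $(x,\tilde y)\le\mathbf B(\xi)$ persists while $\Phi(\xi)>0$, and $\xi$ may be lowered at a fast-time speed proportional to $\Phi(\xi)$. Likewise a lower bound persists, and may be raised, while $\Phi(\xi)<0$.

We start with the bounds $\xi=-2,-1$ in silence, and $\xi=0,\frac1{25}$ near the end of the plateau. Let $z_f$ be the approaching fold value, and $x_*(z)$ the stable root for $g=0$.

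While $|z-z_f|\ge7\gamma$, the bounds squeeze $x$ between the stable roots of $\Phi=0$ for the extreme values of $g$ over a negligible preceding time, up to a negligible error. Thus

$$|x-x_*|\le\text{const}\,\gamma|z-z_f|^{-1/2}.$$

This bound is integrable in $z$, so the travel time $\int dz/R$ changes by $O(\gamma)$.

Where $g=\gamma(1+o(1))$, we have $x-x_*=\gamma(2-x_*)/G'(x_*)+o(\gamma)$. By dominated convergence, such a stretch changes the travel time by

$$\pm\gamma\int Q(x)\,|dx|+o(\gamma),\qquad Q(x)=\frac{22(2-x)}{(22x+21+G(x))^2}. \tag{6}$$

The integral is over the values swept by $x_*$. The sign is $+$ in silence and $-$ on the plateau. Stretches with $g=o(\gamma)$, or of duration $o(1)$, contribute $o(\gamma)$.

At the lower fold, the upper bound $\mathbf B(-1)$ holds while $z+\frac12>3g$. If instead $z+\frac12<3g-g^2$, then $\Phi<0$ on $[-2,-0.99]$, and the lower bound forces the jump. At the upper fold, the lower bound $\mathbf B(0)$ holds while $z<2g$, and $z>2g+g^2$ forces the jump. A margin $\gamma^2$ in these inequalities makes the forcing time negligible.

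Until the jump, $R$ keeps its sign and stays away from zero. So the last stretch takes time $O(\gamma)$. If $g=\gamma(\sigma+o(1))$ on it, then

$$z(U)=-\tfrac12+3\gamma\sigma+o(\gamma),\qquad\text{respectively}\qquad z(D)=2\gamma\sigma+o(\gamma). \tag{7}$$

In that case $R=-\frac12+o(1)$, respectively $R=21+o(1)$, except for a time $o(\gamma)$.

*Step 3: the jumps.* Center fast time at $U$ or $D$. As $\lambda\to\infty$, any sequence of solutions has a subsequence converging locally uniformly to a nonconstant solution of (3) at the fold value. Its past is bounded and lies in a region where $f>0$ and the saddle-node is the only equilibrium. It is therefore the orbit leaving the saddle-node.

By Lemma 1, the neuron reaches any fixed neighborhood of the next attractor in bounded fast time. Steps 1 and 2 then apply again, with $g_0=0$ and $\nu=2\gamma$. ∎

Markers are transversal crossings, so they depend continuously on the initial state of the network.

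### C. CASE-II: $\epsilon=r$, one-way coupling: The timing map

Put $d_0=T/M$, and let $R_0$ be the average of $R$ over the cycle at $z=-\frac12$. Define

$$I_p=\int_{-3/2}^{X(d_0)}Q\,dx,\quad I_c=\int_{X(T_1-d_0)}^{-1}Q\,dx,\quad A=6+\frac3{R_0},\quad \beta=\frac{I_c-I_p}2 .$$

We have $I_p=O(d_0)$. Since $-1-X(T_1-d_0)\sim\sqrt{d_0/3}$, the integral $I_c$ has order $\sqrt{d_0}$. Choose $M_0$ so that $0<\beta<\frac1{24}$ and $2d_0<\min(T_1,\theta_*-T_1,T-\theta_*)$.

Set $\sigma_*=1-\beta/A$, and define $s_*$ by $S(s_*)=\sigma_*$. The proof below gives a number $T_\gamma=T+o(1)$ that depends only on $\gamma$. We choose

$$d=\frac{T_\gamma+\gamma(I_p-A\sigma_*)}{M},\qquad \Theta_s=X(T_1-d)-\frac{s_*}{\lambda}. \tag{8}$$

A synapse thus opens about a time $d$ before the presynaptic up jump, and closes at the presynaptic down jump.

For $k=m+nM$, let $P_k$ be the marker of pacer $m$ in revolution $n$. Write the marker of its companion, if any, as $P_k-\gamma v_k$. Define

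$$W_k=\lambda(P_{k+1}-P_k-d),\qquad h(W)=A\big[\sigma_*-S\big(s_*-X'(T_1-d_0)W\big)\big].$$

The function $h$ is strictly increasing, and $h(0)=0$.

**Lemma 3.** *Suppose the burst phases have the form $\vartheta-m(i)d_0+o(1)$. Suppose also that $|W_k|\le1$, and that $|v_k|,|v_{k+1}|\le\frac1{21}$ whenever defined. Then, uniformly,*

$$P_{k+M}=P_k+Md+\gamma\,[h(W_k)+o(1)], \tag{9}$$

$$v_{k+M}=\max(v_k,-\tfrac74v_k)-\beta+h(W_k)+o(1). \tag{10}$$

*Proof.* We follow a neuron of group $k$ from its marker $P$ to its next marker $P'$. Lemma 2, applied to its presynaptic neighbor, determines its input. Put $v^-=0$ for the pacer and $v^-=\min(v_k,0)$ for the companion.

*From $P$ to $D$.* The pacer's presynaptic neighbor lags by $d_0+o(1)$, so its input stays on. By (6) and (7), it jumps at $z=2\gamma+o(\gamma)$ at time $P_k+L_1+o(\gamma)$, where $L_1$ depends only on $\gamma$.

The companion has the same input until the pacer jumps. If $v_k\ge0$, it also jumps at $z=2\gamma+o(\gamma)$. If $v_k<0$, its input disappears when $z=\gamma(2+21v_k)+o(\gamma)\ge\gamma/2$. This is beyond the fold of an unexcited neuron, so it jumps within a negligible time. In all cases,

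$$D-P=L_1+\gamma v^-+o(\gamma),\qquad z(D)=\gamma(2+21v^-)+o(\gamma).$$

*From $D$ to $U$.* Up to times $o(1)$, the pacer's input is on for the first $d_0$ of silence and off afterwards. The companion's input is on only for the last $d_0$.

During the final stretch of length $O(\gamma)$, the companion has $\sigma=1$. By (5), the pacer's presynaptic voltage during its own final stretch is $X(T_1-d-W_k/\lambda)+O(\gamma)$. Since $\lambda\gamma\to0$, the pacer has $\sigma=\sigma_*-h(W_k)/A$.

The rate $R$ is $-12+o(1)$ at the start of silence and $-\frac12+o(1)$ at its end. Equations (6) and (7) give

$$U-D=T_1+z(D)/12+\gamma I-6\gamma\sigma+o(\gamma),$$

with $I=I_p$ for the pacer and $I=I_c$ for the companion.

*From $U$ to $P'$.* After time $U+\lambda^{-1/2}$, the presynaptic voltage exceeds $\Theta_s$ by at least a constant times $\lambda^{-1/2}$. So $g-\gamma$ is negligible, and Step 1 with $g_0=\gamma$ gives a negligible timing error, including at the Hopf point. The initial stretch of length $\lambda^{-1/2}$ is near a hyperbolic cycle and contributes $O(\gamma\lambda^{-1/2})$.

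Let $L_2$ be the averaged travel time from $z=-\frac12$ to $-\frac1{10}$ with $g=\gamma$. By (7),

$$P'-U=L_2-3\gamma\sigma/R_0+o(\gamma).$$

Adding the three times, with $T_\gamma=L_1+T_1+\gamma/6+L_2$, gives

$$P'-P=T_\gamma+\gamma\big(\tfrac{11}4v^-+I-A\sigma\big)+o(\gamma).$$

For the pacer this is (9). Subtracting the companion's formula, and using $I_c-I_p-A(1-\sigma_*)=\beta$, gives (10). ∎

### D. CASE-II: Permanent imperfect traveling chimera

*Trapping.* In revolution $n$, put $\zeta_m=\lambda(P_{m+nM}-(m+nM)d)$ and $u_m=v_{m+nM}/\beta$. With indices modulo $M$, define

$$\bar W_m=\zeta_{m+1}-\zeta_m,\qquad \mathcal V=\sum_m\int_0^{\bar W_m}h(W)\,dW .$$

Fix $0<\delta_1<\min(\delta,\frac1{200})$, to be restricted further below. Choose $\eta>0$ so that $\mathcal V\le\eta$ implies $|\bar W_m|\le\frac12$ and $|h(\bar W_m)|<\beta\delta_1/2$. Consider the conditions

$$\mathcal V\le\eta,\qquad |u_m|\le\tfrac98. \tag{11}$$

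If they hold, Lemma 2 supplies the phase hypothesis of Lemma 3. Apply Lemma 3 first to group $0$, and then to the others. For the last group, $W$ differs from $\bar W_{M-1}$ by $O(1/\lambda)$, by (9) for group $0$. With primes denoting the next revolution,

$$\zeta_m'=\zeta_m+\lambda^{-1}[h(\bar W_m)+o(1)],\qquad |u_m'-\Lambda(u_m)|<\delta_1. \tag{12}$$

The map $\Lambda$ sends $[-\frac98,\frac98]$ into $[-1,\frac{31}{32}]$. Also,

$$\mathcal V'-\mathcal V=-\frac1{2\lambda}\Big[\sum_m\big(h(\bar W_{m+1})-h(\bar W_m)\big)^2+o(1)\Big].$$

Since $\sum_m\bar W_m=0$ and $h$ is strictly increasing, the sum vanishes only at $\bar W=0$. So $\mathcal V$ decreases when $\eta/2\le\mathcal V\le\eta$, and otherwise changes by $O(1/\lambda)$. Thus (11) in one revolution implies (11) with strict inequalities in the next.

Choose $c_0\in(0,1)$ so that none of the phases $\theta_i^0=\theta_*-(m(i)+c_0)d_0$ is a stage boundary. Take a small open neighborhood of $\prod_i\big(C(\theta_i^0)\times\{Z(\theta_i^0)\}\big)$. Let $\mathcal U_0$ be its open subset on which the first markers satisfy (11) strictly. Section III E shows that $\mathcal U_0$ is nonempty.

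By Lemma 2 and the preceding argument, every solution from $\overline{\mathcal U_0}$ is back in $\mathcal U_0$ at time $P_M-c_0d_0$. This return map is continuous, so its image is compact in $\mathcal U_0$.

Let $\mathcal U_{\mathcal K}$ be the union of the images of $\mathcal U_0$ under the flow for $\tau\ge2T$. It is open and forward invariant, and the flow eventually carries it into a compact subset of itself. The intersection of its forward images is the attracting set $\mathcal A_{\mathcal K}$.

Set $\vartheta(P_{nM})=\theta_*+nT$ and interpolate linearly. Lemma 2 now gives (i). The lag between neurons $i$ and $i+1$ is $o(1)$ for $i\in\mathcal K$, and $d_0+o(1)$ otherwise. Hence the sets $\mathcal U_{\mathcal K}$ are disjoint.

*Incoherence.* The function $\Omega(\theta)=\omega(Z(\theta))$ is analytic and nonconstant on the spiking stage. Choose $\kappa$ so that $\Omega$ is strictly monotone on some interval longer than $2\kappa T$. For $0<|s|\le2\kappa T$, the function $\Omega(\theta+s)-\Omega(\theta)$ then has only isolated zeros. So does $\Omega'$.

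We may use the spike phases of the frozen system with $g=\gamma$, since they differ from $\phi_i$ by $o(1)$. On compact parts of the spiking stage, $g_i-\gamma$ is negligible. Step 1 then gives, up to a negligible error,

$$d\phi_i/dt=\Omega_\gamma(\theta_*+\tau-P^{(i)}).$$

Here $P^{(i)}$ is the next marker of neuron $i$, the function $\Omega_\gamma$ is the same for all neurons, and $\Omega_\gamma\to\Omega$ in $C^1$ on compact sets.

For neurons in different groups at distance at most $\kappa N$, the phase difference therefore drifts at rate $\Omega(\theta_i)-\Omega(\theta_l)+o(1)$, with $0<|\theta_i-\theta_l|\le2\kappa T$. For a companion and its pacer, the rate is $\gamma\beta\,[u\,\Omega'(\theta_i)+o(1)]$.

Remove arbitrarily small neighborhoods of the zeros, and in the second case suppose $|u|\ge\delta_1$. Integration by parts shows that the integral of $\exp[\mathrm in(\phi_i-\phi_l)]$ over each remaining interval is $O(\mu/\gamma)+o(1)$.

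It remains to count passages with $|u|<\delta_1$. The orbit of $0$ under $\Lambda$ begins $0,-1,\frac34$. Every later point is an odd integer divided by a positive power of $4$, so the orbit never returns to $0$. By continuity, for small $\delta_1$ a sequence obeying (12) visits $(-\delta_1,\delta_1)$ at most once in $\lceil3/\delta\rceil$ steps. That passage contributes at most $\delta/3+o(1)$ to the average. This proves (ii).

### E. CASE-II: Extensive chaos

Equation (12) is the first assertion of (iii). For the entropy we use a shooting form of the method of covering relations [19].

The second iterate $\Lambda^2$ equals $\frac34+\frac{49}{16}u$ on $[-\frac47,0]$, and $\frac34-\frac74u$ on $[0,1]$. Let

$$J_+=[-0.4,-0.01],\qquad J_-=[0.01,0.7].$$

The subscript is the sign of the slope of $\Lambda^2$. The outer endpoints map to $-0.475$, and the inner endpoints map above $0.719$. The error over two steps of (12) is less than $\frac{11}4\delta_1<0.014$.

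For each companion, prescribe any signs $s_0,\dots,s_L$. Let $u^{(n)}$ be its normalized lag in revolution $2n$. Let $\chi_n$ be $1000$ times the signed distance of $u^{(n)}$ from $J_{s_n}$, truncated to $[-1,1]$. Define

$$\Psi=\sum_{n=0}^{L}2^{-n}\,s_0\cdots s_{n-1}\,\chi_n .$$

A term with $|\chi_n|=1$ outweighs all later terms together. If (12) holds and $0<|\chi_n|<1$ with $n<L$, the endpoint estimates give $\chi_{n+1}=s_n\operatorname{sign}\chi_n$. So along trapped solutions, the first nonzero term determines the sign of $\Psi$. There, $\Psi=0$ forces $u^{(n)}\in J_{s_n}$ for all $n\le L$.

Start neuron $i$ on the reference burst at phase $\theta_i^0+t_i$, at the maximum of $x$ if it is spiking. Let $|t_i|\le t_*$ for pacers and $|t_i|\le2t_*$ for companions, with $t_*$ small and fixed. By Lemma 2, all markers exist and are continuous on this box. The first marker of neuron $i$ is $(m(i)+c_0)d_0-t_i+o(1)$.

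Assign to pacer $m$ the function $P_m-(m+c_0)d$, and to each companion its function $\Psi$. Each of these $N$ continuous functions has opposite signs on the two faces belonging to its own variable. For a companion this holds because $\chi_0=\pm1$ on those faces. By the Poincaré–Miranda theorem, the functions have a common zero.

At that zero, $\mathcal V=0$, and $|\chi_0|<1$ for every companion. The initial state therefore lies in $\mathcal U_0$, which is thus nonempty. The solution is trapped and realizes all $K$ prescribed sequences.

We obtain $2^{K(L+1)}$ solutions with different itineraries over $2L+1$ revolutions. Markers are uniformly transversal, and $J_+$ and $J_-$ are a positive distance apart. So these solutions are separated in Bowen's sense by a distance independent of $L$. The entropy is therefore at least $\frac K2\log2$ per revolution, and it is carried by the maximal invariant set $\mathcal A_{\mathcal K}$. This proves (iii).

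### F. CASE-I and CASE-III: $\epsilon\ne r$: Persistence

For general $r$,

$$g_i=\gamma\Gamma(x_{i+1})+(\epsilon-r)\big[\Gamma(x_{i-1})-\Gamma(x_{i+1})\big].$$

Let $r/\epsilon\to1$ as $\lambda\to\infty$, at any rate and from either side. The extra term is $o(\gamma)$, which Lemma 2 and Eqs. (6) and (7) allow.

A negligible input error was needed only between $U+\lambda^{-1/2}$ and $P'$. In that interval neuron $i-1$ is in phase with neuron $i$, or ahead by $d_0$, up to $o(1)$. Both neighbors are then above threshold, so the extra term is negligible.

The estimates also tolerate changes smaller than $\exp(-\lambda)$ in $\lambda$, $\epsilon$ and $\Theta_s$, and they hold for all sufficiently small $\mu$. There are only finitely many sets $\mathcal K$. Fixing $\lambda$ large therefore gives a single open parameter set that works for all of them and meets all three CASES. This completes the proof of the Theorem. ∎

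## IV. CONCLUSION

We have proved that the HR ring with local synaptic gradient coupling has imperfect traveling chimeras that never collapse, for open sets of parameters and initial conditions. They occur at every large $N$ and under all three types of coupling, including a single one-way synapse per neuron. Exponentially many coexist, their widths obey Eq. (4), and each carries extensive topological entropy.

The result has the following limits.

- It concerns the neuron (2) with weak, steep synapses, a threshold below the spikes, slow adaptation, and $r/\epsilon$ near $1$. The parameter set depends on $N$, and we have not estimated its size. We do not settle the fate of the particular simulations in Ref. [10].
- The large-scale width profile repeats in every revolution. The chaos lies in the burst lags.
- Positive topological entropy does not exclude stable periodic orbits inside $\mathcal A_{\mathcal K}$. Whether typical solutions have positive Lyapunov exponents remains open.
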